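# Commutator bounds for Cartan projections and a quadratic gap for fiber products

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a representation of $H\times H$ in $\mathrm{GL}_d(k)$, Tsouvalas bounded the Cartan projection of $r$-fold commutators in $1\times H$ by that of diagonal elements, provided $r\ge d+1$. We prove such a bound for single commutators in every dimension, and indeed for every word for which it can hold in general. We deduce a dichotomy for finitely generated subdirect products of two hyperbolic groups: either the subgroup is undistorted, or all of its linear representations are at least quadratically distorted. The exponent $2$ is optimal.

## 1. Introduction

### Conventions

Let $k$ be a local field. Give $k^d$ the Euclidean norm if $k$ is Archimedean and the sup norm otherwise. For $g\in \mathrm{GL}_d(k)$ put
$$\ell(g)=\log\max\{\|g\|,\|g^{-1}\|\},$$
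using operator norms. This is the sup norm of the Cartan projection $\mu(g)$, so $\ell(g)\le\|\mu(g)\|_{\mathbb E}\le\sqrt d\,\ell(g)$. The function $\ell$ is symmetric and subadditive.

Write $f\preceq f'$ if $f(n)\le Cf'(Cn+C)+Cn+C$ for some $C$, and $f\simeq f'$ if this holds in both directions. The *distortion* of a representation $\rho:P\to \mathrm{GL}_d(k)$ of a finitely generated group is
$$\operatorname{Dist}_\rho(n)=\sup\{|g|_P:\ \ell(\rho(g))\le n\}\in[0,\infty].$$
Thus $\rho$ is a quasi-isometric embedding exactly when $\operatorname{Dist}_\rho\preceq n$. If such a $\rho$ exists, we call $P$ *QI-linear over $k$*.

A subgroup $P\le\Gamma_1\times\Gamma_2$ is *subdirect* if it surjects onto both factors. We then put
$$N_i=P\cap\Gamma_i,\qquad Q=P/(N_1\times N_2)\cong\Gamma_i/N_i,$$
so that $P$ is the fiber product of the two maps $\Gamma_i\to Q$.

We write $\delta_Q$ for the Dehn function, $F_r$ for the free group on $x_1,\dots,x_r$, and $\gamma_r$ for the $r$-th term of the lower central series. Commutators are $[a,b]=a^{-1}b^{-1}ab$, and longer commutators are left-normed.

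### Previous results

The main theorem of Tsouvalas [T, Theorem 1.1] says that for every $\rho:H\times H\to\mathrm{GL}_d(k)$,
$$\ell\big(\rho(1,[h_1,\dots,h_r])\big)\le 2^rC_\rho\Big(1+\sum_i\ell(\rho(h_i,h_i))\Big)\qquad\text{if } r\ge d+1. \tag{1}$$
Shorter commutators are treated there for semisimple $\rho$ [T, Lemma 3.2]. For fiber products of a hyperbolic group with itself, the best results I know are the following.

- For free groups and groups given by the Rips construction, $\operatorname{Dist}_\rho\succeq n^{1+1/(2d+2)}$ if the relators of $Q$ lie in $[F_m,F_m]$ and include a commutator of two distinct generators [T, Theorems 1.3, 1.4]. For $Q=F_m/\gamma_r(F_m)$ the bound is $n^{1+1/(rd+r)}$ [T, §6].
- Llosa Isenrich and Tsouvalas obtained the bound $n^{1+1/(2d+2)}$ for any hyperbolic group mapping onto $Q=\mathbb Z^m$, $m\ge2$, with finitely generated kernel [LT, Theorem 2.6].
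- If $Q$ is finitely presented and not hyperbolic, has no nontrivial finite quotient, and has $H_2(Q,\mathbb Z)=0$, then $P$ is not QI-linear [T, §8].

The exponents above tend to $1$ as $d\to\infty$, and each result requires a special kind of quotient.

### New results

**Theorem A.** *For every $d$ there is a constant $c_d$ with the following property. Let $H$ be a group, $k$ a local field, and $\rho:H\times H\to\mathrm{GL}_d(k)$ a representation. There is $C_\rho$ such that for every $r$, every word $v\in[F_r,F_r]$, and all $h_1,\dots,h_r\in H$,*
$$\ell\big(\rho(1,v(h_1,\dots,h_r))\big)\le\sum_{i=1}^r m_i\Big(c_d\,\ell(\rho(h_i,h_i))+C_\rho\Big),$$
*where $m_i$ is the number of occurrences of $x_i^{\pm1}$ in $v$. In particular, (1) holds for all $r\ge2$.*

The class of words cannot be enlarged. For $v\notin[F_r,F_r]$, a counterexample is $H=\mathbb Z$ and $\rho(p,q)=\lambda^{q-p}$ with $|\lambda|>1$. Linear dependence on the length of $v$ is also necessary: take $H=F_r$, $h_i=x_i$, and $\rho(g,h)=\rho_0(h)$ with $\rho_0$ a quasi-isometric embedding.

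**Theorem B.** *Let $P$ be a finitely generated subdirect product of hyperbolic groups $\Gamma_1,\Gamma_2$.*

1. *If $Q$ is not hyperbolic, there are $c>0$ and elements $g_n\in P$ such that $|g_n|_P\ge cn^2$ for all large $n$, while*
$$\ell(\rho(g_n))\le C_\rho\, n$$
*for every representation $\rho$ of $P$, in every dimension and over every local field. In particular, $\operatorname{Dist}_\rho\succeq n^2$.*
2. *Suppose $N_1$ and $N_2$ are infinite. Then $P$ is QI-linear over $k$ if and only if $Q$ is hyperbolic and both $\Gamma_i$ are QI-linear over $k$.*

All the quotients in the previous results are non-hyperbolic, so part 1 applies to them. This includes the finitely presented fiber products of [T] and [LT].

**Corollary C.** *A finitely generated subgroup of $F_m\times F_m$ is QI-linear over some local field if and only if it is undistorted. In that case it is QI-linear over every local field.*

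In several cases we find the least possible distortion exactly.

**Theorem D.** *Let $P$ be as in Theorem B. Suppose that one of the following holds:*

1. *$\delta_Q\simeq n^2$;*
2. *$Q=F_m/\gamma_r(F_m)$ with $m,r\ge2$, in which case $\delta_Q\simeq n^r$;*
3. *$Q=Q_0*\mathbb Z$ with $Q_0$ any finitely presented group.*

*Then every representation of $P$ has $\operatorname{Dist}_\rho\succeq\delta_Q$. If both $\Gamma_i$ are QI-linear over $k$, some representation over $k$ has $\operatorname{Dist}_\rho\simeq\delta_Q$.*

So the exponent $2$ in Theorem B is optimal, and the exponent $1+1/(rd+r)$ of [T] improves to the optimal value $r$. In §5 we show that the bound $\operatorname{Dist}_\rho\succeq\delta_Q$ is false for general $Q$.

The proofs have two independent parts. In §2 we show that an inner automorphism of a matrix algebra is induced by an element of polynomially bounded size. In §3 we show that every non-hyperbolic finitely presented group has pairs of null words whose commutator has at least quadratic area.

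## 2. Proof of Theorem A

Let $K$ be an infinite field. Let $A\subset M_d(K)$ be a subalgebra containing the identity matrix, and let $Z$ be its center. By Cayley–Hamilton, $A^\times=A\cap\mathrm{GL}_d(K)$ and $Z^\times=Z\cap\mathrm{GL}_d(K)$. For $a\in A^\times$, let $\operatorname{Ad}_a$ be the linear map $y\mapsto aya^{-1}$ of $A$, and put
$$\hat a=(\operatorname{Ad}_a,\operatorname{Ad}_a^{-1})\in\operatorname{End}_K(A)^2 .$$

The use of the Nullstellensatz below is in the spirit of the theory of norms on affine varieties in [K, §18].

**Lemma 2.1.** *There is an integer $D$, depending only on $d$, with the following property. For all $K$ and $A$ as above, there are polynomial maps*
$$u_j:\operatorname{End}_K(A)^2\to A,\qquad q_j:\operatorname{End}_K(A)^2\to K\qquad(1\le j\le D)$$
*of degree at most $D$ such that, for every $a\in A^\times$,*
$$u_j(\hat a)\in aZ\quad\text{for all }j,\qquad \sum_j q_j(\hat a)\det u_j(\hat a)=1. \tag{2}$$

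*Proof.* We first allow $D$ to depend on $K$ and $A$. Let $\bar K$ be an algebraic closure of $K$, let $\bar A=A\otimes\bar K\subset M_d(\bar K)$, and let $\bar Z$ be the center of $\bar A$. Fix a basis $y_1,\dots,y_m$ of $A$.

For $\alpha\in\operatorname{End}_{\bar K}(\bar A)$, consider the linear system
$$xy_i=\alpha(y_i)x\qquad(1\le i\le m)$$
in the unknown $x\in\bar A$. The entries of its coefficient matrix $M(\alpha)$ are polynomials in $\alpha$ defined over $K$. If $\alpha=\operatorname{Ad}_a$ with $a\in\bar A^\times$, the equations say that $a^{-1}x$ is central. The solution space is then $a\bar Z$, and the rank $s=m-\dim\bar Z$ is independent of $a$.

For each choice of $s$ rows and $s+1$ columns of $M(\alpha)$, form the vector whose entries in the chosen positions are the corresponding $s\times s$ minors with alternating signs, and whose other entries are zero. (An empty minor is $1$.) When $M(\alpha)$ has rank $s$, these vectors lie in its kernel because all minors of size $s+1$ vanish. They span the kernel by Cramer's rule.

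We have therefore found polynomial maps $f_1,\dots,f_N$, defined over $K$, whose values at $\hat a$ span $a\bar Z$ for every $a\in\bar A^\times$.

Since $a\bar Z$ contains the invertible matrix $a$, the polynomial $\lambda\mapsto\det\sum_i\lambda_if_i(\hat a)$ is nonzero. As $K$ is infinite, it is nonzero at some $\lambda\in K^N$. Hence the polynomials $\det\sum_i\lambda_if_i$, for $\lambda\in K^N$, have no common zero on
$$Y=\{\hat a:\ a\in\bar A^\times\}.$$
The set $Y$ is Zariski closed in $\operatorname{End}_{\bar K}(\bar A)^2$, because it is the image of a homomorphism of algebraic groups
$$\bar A^\times\longrightarrow\mathrm{GL}(\bar A)=\{(\alpha,\beta):\alpha\beta=1\}.$$

By the Nullstellensatz, there are finitely many $K$-linear combinations $u_j$ of the $f_i$, and polynomials $q_j$ over $\bar K$, with $\sum q_j\det u_j=1$ on $Y$. Apply a $K$-linear retraction $\bar K\to K$ to the coefficients of the $q_j$. The identity persists at the points $\hat a$ with $a\in A^\times$, since these have coordinates in $K$. This gives (2).

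It remains to make $D$ uniform. Fix $d$ and $m\le d^2$. For a given $D$, the conclusion is a first-order formula $\Phi_D$ in the language of rings, applied to the entries of $y_1,\dots,y_m$: it asserts the existence of finitely many coefficients for which (2) holds for all $a$. Also, $\Phi_D$ implies $\Phi_{D+1}$.

Suppose that for each $D$ some pair $(K_D,A_D)$ with $\dim A_D=m$ violates $\Phi_D$. By Łoś's theorem, a nonprincipal ultraproduct of these pairs is an infinite field with an $m$-dimensional unital subalgebra of $d\times d$ matrices violating every $\Phi_D$. This contradicts what we have just proved. ∎

Now let $K=k$ be a local field. Give $A$ the norm inherited from $M_d(k)$, and put
$$\nu(a)=\log\max\{\|\operatorname{Ad}_a\|,\|\operatorname{Ad}_a^{-1}\|\}\ge 0,$$
where the operator norms are taken on $A$.

**Proposition 2.2.** *There is $C_A$ such that for every $a\in A^\times$, some $a'\in aZ^\times$ satisfies $\ell(a')\le dD\,\nu(a)+C_A$. Consequently, for $v$ and $m_i$ as in Theorem A and all $a_i\in A^\times$,*
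$$\ell(v(a_1,\dots,a_r))\le\sum_i m_i\big(dD\,\nu(a_i)+C_A\big). \tag{3}$$

*Proof.* Put $B=e^{\nu(a)}\ge1$. All implied constants depend only on $A$. The coordinates of $\hat a$ are $O(B)$, so $\|u_j(\hat a)\|$ and $|q_j(\hat a)|$ are $O(B^D)$.

By (2), some $j$ has $|q_j(\hat a)\det u_j(\hat a)|\ge1/D$. Then $a'=u_j(\hat a)$ lies in $aZ^\times$, and $|\det a'|^{-1}=O(B^D)$. The adjugate formula gives $\|(a')^{-1}\|=O(B^{dD})$. This proves the first assertion.

Each $x_i$ has exponent sum zero in $v$, so the central factors cancel and $v(a_1,\dots,a_r)=v(a_1',\dots,a_r')$. Now (3) follows from symmetry and subadditivity of $\ell$. ∎

**Proof of Theorem A.** Let $A$ be the linear span of $\rho(1\times H)$. The matrix $\rho(h,1)$ centralizes $A$. So $\operatorname{Ad}_{\rho(1,h)}$ is the restriction to $A$ of conjugation by $\rho(h,h)$, which gives
$$\nu(\rho(1,h))\le2\,\ell(\rho(h,h)).$$
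Apply (3) and take $c_d=2dD$. ∎

We need the following version for subdirect products.

**Corollary 2.3.** *Let $P\le\Gamma_1\times\Gamma_2$ be subdirect, with $\Gamma_1$ finitely generated. For every $\rho:P\to\mathrm{GL}_d(k)$ there is $C_\rho$ such that*
$$\ell\big(\rho([a,b],1)\big)\le C_\rho\big(|a|_{\Gamma_1}+|b|_{\Gamma_1}+1\big)\qquad(a,b\in N_1).$$

*Proof.* Let $A$ be the span of $\rho(N_1\times1)$. Conjugation by $\rho(P)$ preserves $A$, and $1\times N_2$ acts trivially. We obtain a representation $\theta:\Gamma_1\to\mathrm{GL}(A)$ with
$$\theta(g)\big(\rho(a,1)\big)=\rho(gag^{-1},1). \tag{4}$$
Since $\Gamma_1$ is finitely generated, $\log\|\theta(g)^{\pm1}\|\le C|g|_{\Gamma_1}$. For $a\in N_1$ we have $\operatorname{Ad}_{\rho(a,1)}=\theta(a)$. Apply (3). ∎

## 3. Areas of commutators

Let $Q=\langle S\mid\mathcal R\rangle$ be a finite presentation and let $F=F(S)$. Call $w\in F$ *null* if it is trivial in $Q$. Its area is the least number of conjugates of elements of $\mathcal R^{\pm1}$ whose product is $w$. Define
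$$\kappa_Q(n)=\max\{\operatorname{Area}([a,b]):\ a,b\text{ null},\ |a|,|b|\le n\}.$$
Clearly $\kappa_Q(n)\le\delta_Q(4n)$.

Up to $\simeq$, this function is independent of the presentation. To see this, take a second finite presentation with free group $F'$, and choose homomorphisms $\phi:F\to F'$ and $\psi:F'\to F$ inducing the identity on $Q$. Both increase lengths and areas by at most a constant factor. Replacing one letter at a time gives $\operatorname{Area}(w^{-1}\psi\phi(w))\le C|w|$. Hence
$$\operatorname{Area}([a,b])\le C'\operatorname{Area}'([\phi a,\phi b])+C'(|a|+|b|),$$
and the claim follows by symmetry.

A commutator of null words traces the zero $1$-cycle in the Cayley graph, so integrating real cochains cannot bound its area from below. We use nonabelian holonomy instead. This is a discrete form of the curvature–area estimate behind Gromov's $K$-area [G].

Let $\mathbb S$ be the group of unit quaternions, with the bi-invariant metric $|u-v|$. A *connection* assigns to every oriented edge $e$ of the Cayley graph an element $\omega(e)\in\mathbb S$, with $\omega(\bar e)=\omega(e)^{-1}$ for the reversed edge $\bar e$. Let $\operatorname{hol}_q(w)$ be the ordered product of these elements along the path that starts at $q\in Q$ and reads $w$. It is unchanged by free reduction.

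**Lemma 3.1.** *If $|\operatorname{hol}_q(R)-1|\le\varepsilon$ for all $q\in Q$ and $R\in\mathcal R$, then every null word $w$ satisfies*
$$|\operatorname{hol}_1(w)-1|\le\varepsilon\operatorname{Area}(w).$$

*Proof.* On null words, $\operatorname{hol}_1$ is a homomorphism. It sends $fR^{\pm1}f^{-1}$ to a conjugate of $\operatorname{hol}_q(R)^{\pm1}$, where $q$ is the image of $f$ in $Q$. Now use bi-invariance and the triangle inequality. ∎

We will use the theorem of Gromov and Kapovich–Kleiner that *a finitely presented group is hyperbolic if one of its asymptotic cones is an $\mathbb R$-tree* [OOS, Appendix].

**Lemma 3.2.** *If $Q$ is not hyperbolic, there is an integer $\Lambda\ge1$ with the following property. For every integer $n\ge1$, some geodesic triangle with corners in $Q$ has perimeter at most $\Lambda n$ and has a point $p\in Q$ on one side at distance at least $n$ from the other two sides.*

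*Proof.* Otherwise, for each $j$ there is $n_j\ge1$ such that all geodesic triangles with corners in $Q$ and perimeter at most $jn_j$ are $n_j$-slim. In an $n_j$-slim triangle with corners $w,x,y$, the Gromov product satisfies
$$(x|y)_w\le d(w,[x,y])\le(x|y)_w+2n_j.$$
The first inequality is the triangle inequality. For the second, use a point of $[x,y]$ within $n_j$ of both other sides.

It follows that any four points of $Q$ with pairwise distances at most $jn_j/3$ satisfy
$$(x|y)_w\ge\min\{(x|z)_w,(z|y)_w\}-3n_j .$$
An asymptotic cone with scaling constants $\sqrt j\,n_j$ is therefore $0$-hyperbolic. It is also geodesic, so it is an $\mathbb R$-tree. Thus $Q$ is hyperbolic, a contradiction. ∎

**Proposition 3.3.** *If $Q$ is not hyperbolic, there is $c>0$ such that $\kappa_Q(n)\ge cn^2$ for all large $n$.*

*Proof.* Let $L\ge1$ be an integer bounding the lengths of the relators. Fix $n$ and take the triangle from Lemma 3.2, translated so that $p=1$. Let $[x,y]$ be the distinguished side through $1$. Let $a$ be the word read around the triangle from $1$, in the direction from $x$ to $y$. Then $a$ is null and $|a|\le\Lambda n$.

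*Step 1: a real cochain supported near $1$.* The functions
$$f(q)=\max\{n-d(1,q),0\},\qquad g(q)=d(x,q)$$
are $1$-Lipschitz. For an edge $e$ from $e_-$ to $e_+$, put
$$\alpha(e)=\frac{\pi}{2n^2}\cdot\frac{f(e_-)+f(e_+)}2\,\big(g(e_+)-g(e_-)\big).$$
Then $\alpha(\bar e)=-\alpha(e)$, and $\alpha$ is supported in the closed ball $B(1,n)$.

The function $f$ vanishes on the other two sides of the triangle, and in particular at $x$ and $y$. Along $[x,y]$, the function $g$ increases by $1$ on each edge. So the sum of $\alpha$ around the triangle is
$$\frac{\pi}{2n^2}\sum_{|j|\le n}(n-|j|)=\frac\pi2. \tag{5}$$

The sum of $\alpha$ around a closed path does not change if we subtract a constant from $f$. Subtracting the value of $f$ at the initial vertex shows that the sum around any closed path of length at most $L$ has absolute value at most
$$\varepsilon=\frac{\pi L^2}{2n^2}. \tag{6}$$

*Step 2: a connection.* The group $Q$ is infinite, so there is a geodesic word $t$ of length $(\Lambda+2)n+L$. Let $\tau\in Q$ be its value. Put $\beta(e)=\alpha(\tau^{-1}e)$, which is supported in $B(\tau,n)$. With $\mathbf i,\mathbf j$ the usual quaternion units, define
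$$\omega(e)=\exp\big(\alpha(e)\mathbf i+\beta(e)\mathbf j\big).$$
The balls $B(1,n)$ and $B(\tau,n)$ are more than $L$ apart, so a relator loop meets at most one of them. All values of $\omega$ on such a loop therefore lie in a single one-parameter subgroup. By (6), $|\operatorname{hol}_q(R)-1|\le\varepsilon$ for all $q$ and $R$.

*Step 3: the commutator.* The triangle misses $B(\tau,n)$, and its translate by $\tau$ misses $B(1,n)$. By (5),
$$\operatorname{hol}_1(a)=\mathbf i,\qquad\operatorname{hol}_\tau(a)=\mathbf j.$$
On the geodesic from $1$ reading $t$, the cochain $\alpha$ is supported on the first $n$ edges and $\beta$ on the last $n$. Thus $\operatorname{hol}_1(t)=e^{s\mathbf i}e^{s'\mathbf j}$ for some real $s,s'$.

The word $b=tat^{-1}$ is null, has length $O(n)$, and satisfies
$$\operatorname{hol}_1(b)=e^{s\mathbf i}\,\mathbf j\,e^{-s\mathbf i}.$$
This quaternion anticommutes with $\mathbf i$. Hence $\operatorname{hol}_1([a,b])=-1$, and Lemma 3.1 gives
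$$\operatorname{Area}([a,b])\ge\frac2\varepsilon=\frac{4n^2}{\pi L^2}.$$
This holds for every $n$, and $\kappa_Q$ is nondecreasing. The proposition follows. ∎

**Proposition 3.4.** *If $Q=F_m/\gamma_r(F_m)$ with $m,r\ge2$, then $\kappa_Q\simeq\delta_Q\simeq n^r$.*

*Proof.* A finitely generated nilpotent group of class $r-1$ has Dehn function $\preceq n^r$ [GHR]. So it suffices to prove $\kappa_Q\succeq n^r$. Use a finite presentation on $x_1,\dots,x_m$, with $\mathcal R\subset\gamma_r(F_m)$.

The group $\mathbb S\cong\mathrm{SU}(2)$ contains a free group of rank $m$. Write a basis of it as $\exp X_1,\dots,\exp X_m$, with the $X_i$ purely imaginary. Define $\sigma_n:F_m\to\mathbb S$ by $\sigma_n(x_i)=\exp(X_i/n)$. Then $\sigma_1$ is injective.

Unit quaternions satisfy
$$|[u,v]-1|=|uv-vu|\le2|u-1|\,|v-1|.$$
By induction on $j$, each fixed $w\in\gamma_j(F_m)$ therefore has $|\sigma_n(w)-1|=O(n^{-j})$. So the connection that assigns $\sigma_n(s)$ to each edge labelled $s$ satisfies Lemma 3.1 with $\varepsilon=O(n^{-r})$.

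Choose noncommuting $a,b\in\gamma_r(F_m)$. Let $a_n,b_n$ be their images under the endomorphism $x_i\mapsto x_i^n$. These are null words of length $O(n)$, and
$$\sigma_n([a_n,b_n])=\sigma_1([a,b])\ne1$$
is independent of $n$. Lemma 3.1 gives $\operatorname{Area}([a_n,b_n])\ge cn^r$ for some $c>0$. ∎

**Proposition 3.5.** *If $Q=Q_0*\langle t\rangle$, with $Q_0$ finitely presented and $\langle t\rangle\cong\mathbb Z$, then $\kappa_Q\simeq\delta_Q$.*

*Proof.* Use a presentation in which $t$ occurs in no relator. Let $w$ be null with $|w|\le n$, and put $b=t^{2n+1}wt^{-2n-1}$. Take a minimal van Kampen diagram for the unreduced word $w^{-1}b^{-1}wb$. The exponent sum of $t$ defines a height on its vertices, equal to $0$ at the base point.

Exactly four boundary letters pass between heights $n$ and $n+1$, namely the middle letters of the four blocks $t^{\pm(2n+1)}$. Each of the four complementary boundary arcs reads a conjugate of $w^{\pm1}$.

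A $t$-edge lies in no $2$-cell, so it separates the diagram and is traversed twice by the boundary. Our four letters thus lie on exactly two separating edges. Deleting these edges leaves three subdiagrams, one of which is attached to only one of the two edges. Its boundary is one of the four arcs. Therefore $\operatorname{Area}([w,b])\ge\operatorname{Area}(w)$, and $\kappa_Q(5n+2)\ge\delta_Q(n)$. ∎

## 4. Proofs of Theorem B, Corollary C and Theorem D

We use the following theorem of Olshanskii and Sapir [OS, Theorem 2 and its proof].

> If a finitely generated free group $F$ maps onto a finitely presented group $Q$, then
> $$F\times_QF=\{(f_1,f_2):f_1=f_2\text{ in }Q\}$$
> is finitely generated, and its distortion in $F\times F$ is $\simeq\delta_Q$.

Let $P\le\Gamma_1\times\Gamma_2$ be as in Theorem B, with a finite generating set $S$. Put $F=F(S)$, let $(\pi_1,\pi_2):F\to P$ be the natural map, and let $R_i=\ker\pi_i$. Measure lengths in $P$ and $\Gamma_i$ using $S$. We have
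$$N_1=\pi_1(R_2),\qquad N_2=\pi_2(R_1),\qquad Q=F/R_1R_2 .$$

Since the $\Gamma_i$ are hyperbolic, there are finite sets $\mathcal R_i\subset R_i$ and $M\ge1$ such that every $w\in R_i$ is a product of at most $M|w|$ conjugates of elements of $\mathcal R_i^{\pm1}$. In particular, $Q=\langle S\mid\mathcal R_1\cup\mathcal R_2\rangle$ is finitely presented. We compute areas in this presentation.

The next lemma is the known comparison between distortion and area; see [OS], [LTe] and [B]. We include the short proof.

**Lemma 4.1.**

1. *If $w\in F$ is null, then $\pi_1(w)\in N_1$ and $\operatorname{Area}(w)\le2M\,|(\pi_1(w),1)|_P+M|w|$.*
2. *The distortion of $P$ in $\Gamma_1\times\Gamma_2$ is $\preceq\delta_Q$.*

*Proof.* (1) We have $\pi_1(R_1R_2)=N_1$. Let $u\in F$ be a shortest word representing $(\pi_1(w),1)$. Then $u\in R_2$ and $wu^{-1}\in R_1$. So $\operatorname{Area}(w)\le M(|w|+|u|)+M|u|$.

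(2) The full preimage of $P$ under $\pi_1\times\pi_2:F\times F\to\Gamma_1\times\Gamma_2$ is $F\times_QF$. Given $g\in P$, lift its two coordinates to geodesic words. The lift lies in $F\times_QF$ and has the same length in $F\times F$ as $g$ has in $\Gamma_1\times\Gamma_2$. Apply the Olshanskii–Sapir theorem and project back to $P$. ∎

**Proposition 4.2.** *There are elements $g_n\in P$ with*
$$|g_n|_P\ge\frac{\kappa_Q(n)}{2M}-2n$$
*such that $\ell(\rho(g_n))\le C_\rho n$ for every representation $\rho$ of $P$ over a local field. In particular, $\operatorname{Dist}_\rho\succeq\kappa_Q$.*

*If both $\Gamma_i$ are QI-linear over $k$, some representation of $P$ over $k$ has $\operatorname{Dist}_\rho\preceq\delta_Q$.*

*Proof.* Choose null words $a_n,b_n$ of length at most $n$ that realize $\kappa_Q(n)$, and put
$$g_n=([\pi_1(a_n),\pi_1(b_n)],1).$$
The lower bound on $|g_n|_P$ is Lemma 4.1(1). The upper bound on $\ell(\rho(g_n))$ is Corollary 2.3.

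For the last assertion, restrict to $P$ the direct sum of quasi-isometric embeddings of $\Gamma_1$ and $\Gamma_2$, and use Lemma 4.1(2). ∎

**Proof of Theorem B.** Part 1 follows from Propositions 3.3 and 4.2.

For part 2, sufficiency follows from the last assertion of Proposition 4.2, since hyperbolic groups have linear Dehn function. Conversely, let $\rho:P\to\mathrm{GL}_d(k)$ be a quasi-isometric embedding. By part 1, $Q$ is hyperbolic. By symmetry it remains to show that $\Gamma_1$ is QI-linear over $k$.

If $\Gamma_1$ is virtually cyclic, induce a character $j\mapsto\lambda^j$ with $|\lambda|>1$ from an infinite cyclic subgroup of finite index. Otherwise we use three standard facts about hyperbolic groups (see [BH, Chapter III.Γ]).

- An infinite normal subgroup of a nonelementary hyperbolic group contains two independent loxodromic elements. High powers of these freely generate an undistorted free subgroup. Choose such a free basis $t_1,t_2\in N_1$.
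- Conjugate elements $u,u'$ are conjugate by an element of length $O(|u|+|u'|+1)$.
- The subgroup $\langle t_j\rangle$ has finite index in the centralizer of $t_j$.

Let $g\in\Gamma_1$ and put $B=\max_j|gt_jg^{-1}|_{\Gamma_1}\ge1$. By the last two facts, for $j=1,2$ we can write $g=h_jt_j^{n_j}$ with $|h_j|=O(B)$. Then $t_1^{n_1}t_2^{-n_2}=h_1^{-1}h_2$ has length $O(B)$. By the first fact $|n_1|=O(B)$, and hence $|g|_{\Gamma_1}=O(B)$.

Let $\theta:\Gamma_1\to\mathrm{GL}(A)$ be the representation in (4). Since $\rho$ is a quasi-isometric embedding, applying (4) to $t_j^{\pm1}$ gives
$$|gt_jg^{-1}|_{\Gamma_1}\le|(gt_jg^{-1},1)|_P\le C\,\ell\big(\rho(gt_jg^{-1},1)\big)+C\le C\log\|\theta(g)\|+C'.$$
Thus $|g|_{\Gamma_1}=O(1+\log\|\theta(g)\|)$. So $\theta$ is a quasi-isometric embedding over $k$. ∎

**Proof of Corollary C.** Schottky subgroups of $\mathrm{GL}_2(k)$ show that $F_m\times F_m$ is QI-linear over every local field. Its undistorted subgroups inherit this property.

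Conversely, let $P\le F_m\times F_m$ be finitely generated and QI-linear. Its projections $\Gamma_1,\Gamma_2$ are finitely generated subgroups of $F_m$, so they are free and undistorted. By Theorem B(1), $Q$ is hyperbolic. By Lemma 4.1(2), $P$ is undistorted in $\Gamma_1\times\Gamma_2$, and hence in $F_m\times F_m$. ∎

**Proof of Theorem D.** In the three cases, $\kappa_Q\simeq\delta_Q$ by Propositions 3.3, 3.4 and 3.5 respectively. Apply Proposition 4.2. ∎

## 5. A representation can be less distorted than the inclusion

The quadratic bound of Theorem B can be attained even when the inclusion of $P$ is far more distorted.

**Proposition 5.1.** *For every integer $c\ge3$ there are a finitely generated free group $F$ and a finitely generated subdirect product $P\le F\times F$ with the following properties. The distortion of $P$ in $F\times F$ is $\succeq n^c$, but over every local field $P$ has a representation with $\operatorname{Dist}_\rho\simeq n^2$.*

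*Proof.* By Young [Y, Theorem 1], there is a finitely generated torsion-free nilpotent group $E$ of class $c$ with quadratic Dehn function, namely a lattice in the jet group $J^{c-1}(\mathbb R^2)$.

Choose an epimorphism $F\to E$, written $f\mapsto\bar f$. Choose a commutator $\zeta=[f_1,\dots,f_c]$ with $z=\bar\zeta\ne1$. Then $z$ is central and has infinite order. Put $Q=E/\langle z\rangle$ and $P=F\times_QF$. The formula
$$\bar f^{-1}\bar f'=z^{\phi(f,f')}$$
defines a homomorphism $\phi:P\to\mathbb Z$ with kernel $F\times_EF$.

The element $(1,[f_1^n,\dots,f_c^n])$ has length $O(n)$ in $F\times F$, and its image under $\phi$ is $n^c$. So the distortion of $P$ is $\succeq n^c$. In particular, $Q$ is not hyperbolic.

Let $\rho_0$ be a quasi-isometric embedding of $F\times F$ over $k$. Choose $\lambda\in k$ with $|\lambda|>1$, and put
$$\rho(g)=\rho_0(g)\oplus\lambda^{\phi(g)}\qquad(g\in P).$$
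If $\ell(\rho(g))\le n$, then $|g|_{F\times F}$ and $|\phi(g)|$ are both $O(n)$. So $g\,(1,\zeta)^{-\phi(g)}$ lies in $F\times_EF$ and has length $O(n)$ in $F\times F$. By the Olshanskii–Sapir theorem, it has length $O(n^2)$ in the finitely generated subgroup $F\times_EF$ of $P$.

Hence $|g|_P=O(n^2)$, and $\operatorname{Dist}_\rho\preceq n^2$. The reverse bound is Theorem B(1). ∎
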